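\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}

\title{\large\bfseries BROWNIAN LOCAL TIMES ON H\"OLDER CURVES:\\
A SHORT PROOF OF THE BASS--BURDZY THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L^f_t$ be the local time that Brownian motion spends on the graph of $f$.
A theorem of Bass and Burdzy says that $L^f_1$ is bounded on the unit ball of
the H\"older space of order $\al$ when $\al>\frac12$, and unbounded when
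$\al<\frac12$. We give a short proof. It is deterministic, apart from classical
H\"older estimates for the Brownian path and its ordinary local time. We also
show that $L^f_1$ is unbounded when $\al=\frac12$.
\end{abstract}

\section{Introduction}

Suppose $W_t$ is a linear Brownian motion started at $0$. For a continuous
function $f:[0,1]\to\R$, an interval $I\subset[0,1]$ and $\eps>0$, put
\[
D^f_I(\eps)=\frac1{2\eps}\,\bigl|\{s\in I: |W_s-f(s)|<\eps\}\bigr|,
\qquad D^f_t(\eps)=D^f_{[0,t]}(\eps),
\]
where $|E|$ is the Lebesgue measure of a set $E$. The local time of $W$ on the
curve $f$ is the process $L^f_t$, continuous in $t$, to which $D^f_t(\eps)$
converges in probability as $\eps\to0$. Write $\|f\|$ for the supremum norm.
For $0<\al\le1$ and $A\ge1$ set
\[
\sS_\al(A)=\{f:\ \|f\|\le1,\ |f(t)-f(s)|\le A|t-s|^\al\text{ for all }s,t\in[0,1]\},
\qquad \sS_\al=\sS_\al(1).
\]

\begin{question}
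For which $\al$ does $L^f_1$ stay bounded as $f$ ranges over $\sS_\al$?
\end{question}

This problem comes from Bass and Burdzy (2001), who observed that the metric
entropy of $\sS_\al$ rules out the usual chaining bounds, even for $\al=1$.
Loosely stated, their answer is the following.

\begin{theorem}\label{main}
Almost surely, $\sup_{f\in\sS_\al}L^f_1<\infty$ when $\al>\frac12$, and
$\sup_{f\in\sS_\al}L^f_1=\infty$ when $\al<\frac12$.
\end{theorem}

\noindent The precise versions are Theorems \ref{finite} and \ref{infinite}
below. They contain Theorem 3.6, Remark 3.7 and Theorem 3.8 of that paper.

The original argument for $\al>\frac12$ combines an exponential inequality for
additive functionals, heat kernel estimates, a uniform count of the small
rectangles met by both graphs, and chaining along polygonal approximations of
$f$. The count contained an error, and the erratum, Bass and Burdzy (2002),
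recovered the range $\al>\frac56$. Bass and Burdzy (2023) give a new count for
all $\al>\frac12$ and keep the remainder of the argument.\footnote{That note
applies Lemma 3.1 of the 2001 paper, which concerns strips of height at most
$2N^{-1/2}$, to much wider strips. We do not see how to justify this step.}
No result of these three papers is used here.

Our proof rests on one inequality. There is a $\kappa>0$ such that, for almost
every path, all $f\in\sS_\al$ and all small $\eps$,
\begin{equation}\label{idea}
|D^f_t(r)-D^f_t(\eps)|\le C\eps^\kappa\sup_{\rho\ge\eps}D^f_1(\rho),
\qquad \eps/2\le r\le\eps .
\end{equation}
To obtain it, we cut time into cells of length $\delta$, where
$\delta^\al\ll\eps\ll\delta^{1/2}$. There is room to do so exactly when
$\al>\frac12$. On each cell $f$ is practically constant, so ordinary local time
controls the left side. The point is that the number of contributing cells
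needs no separate estimate. Throughout such a cell $W$ stays in a wider tube
around $f$, so the number of these cells is controlled by $D^f_1(\rho)$ for some
$\rho\ge\eps$. By \eqref{idea}, halving $\eps$ multiplies the supremum on the
right by at most $1+C\eps^\kappa$, and the product of these factors converges.
This gives boundedness, and then \eqref{idea} gives convergence, uniformly in
$f$ and $t$. The case $\al<\frac12$ follows from the case $\al=1$ by Fubini's
theorem.

The idea of weighing a small error per cell against the scarcity of
contributing cells is due to Bass and Burdzy (2001). Angel, Balka, M\'ath\'e and
Peres (2018, Section 3) bound the dimension of the set where $W$ agrees with a
H\"older function by a pathwise comparison of cell counts at two scales, and
Step 2 of our Proposition \ref{key} is related to their argument. Freezing a
curve on short intervals, so as to use the space-time regularity of an
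occupation measure, is the basic device of nonlinear Young integration; see
Catellier and Gubinelli (2016). In the lower bounds we use two ideas that go
back to Berman (1969): a bounded local time forces a path to oscillate, and
occupation measures can be studied through their Fourier transforms.

Section 2 recalls what we need about ordinary local time. Section 3 proves
Theorem \ref{main}. It ends with a supplement, Theorem \ref{critical}, on the
value $\al=\frac12$, which we have not found treated in the literature.

Constants $c_1,c_2,\dots$ are positive and finite, and their numbering starts
afresh in every proof.

\section{Preliminaries}

Let $\ell^x_t$ be the jointly continuous local time of $W$ at level $x$
(Trotter (1958)). For $I=[s,t]$ write $\ell^x_I=\ell^x_t-\ell^x_s$. Outside a
single null set, the occupation formula
\begin{equation}\label{occ}
|\{u\in I: W_u\in J\}|=\int_J\ell^y_I\,dy
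\end{equation}
holds for all intervals $I$ and $J$. The next lemma is a standard estimate. Its
proof is the usual proof of Trotter's theorem, as in Revuz and Yor (1994,
Section VI.1), with the length of $I$ kept in view.

\begin{lemma}\label{holder}
Let $0<\gamma<\frac12$. Almost surely there is a finite $K$ such that for all
$I=[s,t]\subset[0,1]$ and $x,y\in[-2,2]$,
\begin{equation}\label{mod}
|W_t-W_s|\le K|I|^\gamma,\qquad
|\ell^x_I-\ell^y_I|\le K|I|^{\gamma/2}|x-y|^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is the H\"older continuity of Brownian paths. For the second,
fix an integer $k$ with $k(\frac12-\gamma)>1$. Let $x<y$ and
$\varphi(z)=(z-x)^+-(z-y)^+$. Tanaka's formula reads
\[
\tfrac12(\ell^x_I-\ell^y_I)=\varphi(W_t)-\varphi(W_s)-\int_I\bone_{(x,y]}(W_u)\,dW_u .
\]
Here $|\varphi(W_t)-\varphi(W_s)|^2\le(y-x)|W_t-W_s|$. The Brownian transition
density at time $u$ is at most $(2\pi u)^{-1/2}$, so the Markov property gives
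\[
\E\Bigl(\int_I\bone_{(x,y]}(W_u)\,du\Bigr)^k\le k!\,\bigl((y-x)|I|^{1/2}\bigr)^k .
\]
By the Burkholder--Davis--Gundy inequality,
$\E|\ell^x_I-\ell^y_I|^{2k}\le c_1|I|^{k/2}|x-y|^k$.

Kolmogorov's criterion (Revuz and Yor (1994), Theorem I.2.1 and its proof) says
that if a continuous process on $[-2,2]$ satisfies
$\E|X_x-X_y|^{2k}\le b|x-y|^k$, and $\gamma<(k-1)/(2k)$, then its H\"older
seminorm of order $\gamma$ has $2k$-th moment at most $c(k,\gamma)\,b$. Let
$H_I$ be this seminorm for $x\mapsto\ell^x_I$. Summing over the dyadic
subintervals of $[0,1]$, we get
\[
\E\sum_{I\text{ dyadic}}\bigl(|I|^{-\gamma/2}H_I\bigr)^{2k}
\le c_2\sum_{n\ge0}2^n\,2^{-nk(1/2-\gamma)}<\infty .
\]
Thus $|I|^{-\gamma/2}H_I$ is almost surely bounded over dyadic $I$. Any interval
is, apart from its endpoints, a union of nonoverlapping dyadic intervals, at
most two of each length. Summing a geometric series extends the bound to all $I$.
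\end{proof}

\section{The supremum of local times}

We begin with $\al\in(\frac12,1]$ and $A\ge1$. Pick $\theta$ with
$1/\al<\theta<2$. Then pick $\gamma<\frac12$ so close to $\frac12$ that
\[
\kappa=\min\bigl\{\al\theta-1,\ \gamma+\tfrac32\theta\gamma-\theta\bigr\}>0 .
\]
This can be done because the second entry tends to $(2-\theta)/4$ as
$\gamma\to\frac12$. Note that $\kappa<1$ and $\theta\gamma<1$. Set
\[
\eps_0=(4A)^{-1/\kappa}\le\tfrac14,\qquad M^f(\eps)=\sup_{\rho\ge\eps}D^f_1(\rho).
\]
Trivially $M^f(\eps)\le1/(2\eps)$.

\begin{proposition}\label{key}
Fix a path satisfying \eqref{occ} and \eqref{mod}, and let $C=8A+16K(K+2)$.
For all $f\in\sS_\al(A)$, $t\in[0,1]$, $0<\eps\le\eps_0$ and $r\in[\eps/2,\eps]$,
\[
|D^f_t(r)-D^f_t(\eps)|\le C\eps^\kappa M^f(\eps).
\]
\end{proposition}

\begin{proof}
Divide $[0,1]$ into $\lceil\eps^{-\theta}\rceil$ cells of equal length $\delta$,
so that $\eps^\theta/2\le\delta\le\eps^\theta$. Let $q=2A\eps^\kappa\le\frac12$.
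The oscillation of $f$ on a cell is at most
$A\eps^{\al\theta}\le A\eps^{1+\kappa}\le qr$.

\medskip\noindent\emph{Step 1.} We estimate the contribution of one cell. Let
$I$ be a subinterval of a cell and let $x$ be a value taken by $f$ on $I$. For
$s\in I$,
\[
|W_s-x|<(1-q)r\ \Longrightarrow\ |W_s-f(s)|<r\ \Longrightarrow\ |W_s-x|<(1+q)r .
\]
Let $m$ be the minimum of $\ell^y_I$ over $|y-x|\le2\eps$. By \eqref{mod}, the
maximum over the same range is at most $m+w$, where
$w=2K\eps^{\gamma+\theta\gamma/2}$. Hence \eqref{occ} gives
\[
(1-q)m\le D^f_I(r)\le(1+q)(m+w).
\]
These bounds hold for $r=\eps$ as well, and in particular $m\le2D^f_I(\eps)$.
Therefore
\begin{equation}\label{cell}
|D^f_I(r)-D^f_I(\eps)|\le2qm+2w\le4qD^f_I(\eps)+2w .
\end{equation}

\medskip\noindent\emph{Step 2.} We add up the cells. Call a cell \emph{active}
if $|W_s-f(s)|<\eps$ for some $s$ in it, and let $n$ be the number of active
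cells. By \eqref{mod}, at every time $s$ of an active cell,
\[
|W_s-f(s)|<\eps+qr+K\delta^\gamma\le\rho,\qquad\text{where }\rho=(K+2)\eps^{\theta\gamma}.
\]
So the total length $n\delta$ of these cells is at most $2\rho D^f_1(\rho)$.
Since $\rho\ge\eps$,
\[
n\le 2\rho\,\delta^{-1}M^f(\eps)\le4(K+2)\eps^{\theta\gamma-\theta}M^f(\eps).
\]
The other cells contribute nothing to $D^f_t(r)$ or $D^f_t(\eps)$. Summing
\eqref{cell} over the intersections of $[0,t]$ with the active cells, we obtain
\[
|D^f_t(r)-D^f_t(\eps)|\le4qD^f_1(\eps)+2wn
\le\bigl(8A\eps^\kappa+16K(K+2)\eps^{\gamma+\frac32\theta\gamma-\theta}\bigr)M^f(\eps).
\]
The last exponent is at least $\kappa$.
\end{proof}

For every path and every continuous $f$, define
$\wt L^f_t=\liminf_{n\to\infty}D^f_t(1/n)$.

\begin{theorem}\label{finite}
Let $\al\in(\frac12,1]$ and $A\ge1$. Almost surely,
\begin{enumerate}
\item[(i)] $D^f_t(\eps)\to\wt L^f_t$ as $\eps\to0$, uniformly in
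$(f,t)\in\sS_\al(A)\times[0,1]$;
\item[(ii)] $(f,t)\mapsto\wt L^f_t$ is continuous on $\sS_\al(A)\times[0,1]$,
where $\sS_\al(A)$ carries the supremum norm;
\item[(iii)] $\sup_{f\in\sS_\al(A)}\wt L^f_1<\infty$.
\end{enumerate}
In particular, for each $f\in\sS_\al(A)$, almost surely $\wt L^f_t=L^f_t$ for
all $t$.
\end{theorem}

\begin{proof}
Fix a path as in Proposition \ref{key}. The constants below depend on the path,
but not on the curve, the time or $\eps$. Taking $t=1$ in the proposition shows
that
\[
M^f(\eps/2)\le(1+C\eps^\kappa)M^f(\eps),\qquad\eps\le\eps_0 .
\]
Iterate this from $\eps_0$. Since $M^f$ is monotone, for every $\eps>0$ we have
\begin{equation}\label{bound}
M^f(\eps)\le\frac1{2\eps_0}\prod_{j=0}^\infty(1+C2^{-j\kappa})=c_1<\infty .
\end{equation}
Now let $0<r<\eps\le\eps_0$. Apply the proposition at the scales
$\eps,\eps/2,\eps/4,\dots$ until $r$ is reached. This yields
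\begin{equation}\label{cauchy}
|D^f_t(r)-D^f_t(\eps)|\le c_1C\sum_{j=0}^\infty(2^{-j}\eps)^\kappa=c_2\eps^\kappa .
\end{equation}
Part (i) follows from \eqref{cauchy}, and then (iii) follows from \eqref{bound}.

For (ii), let $f,g\in\sS_\al(A)$, and suppose that $\|f-g\|\le\eps^2$ and
$|s-t|\le\eps^2$, where $\eps\le\eps_0/2$. Directly from the definition,
\[
D^g_s(\eps)\le D^g_t(\eps)+\eps/2\le(1+\eps)D^f_t(\eps+\eps^2)+\eps/2 .
\]
By \eqref{bound}, and \eqref{cauchy} with $r\to0$, we get
$\wt L^g_s\le\wt L^f_t+c_3\eps^\kappa$. The roles of $(f,t)$ and $(g,s)$ can be
exchanged, so $\wt L$ is continuous, and even H\"older continuous of order
$\kappa/2$.

The last assertion holds because an almost sure limit is also a limit in
probability, and both processes are continuous in $t$.
\end{proof}

We turn to small $\al$. Since each $L^f_1$ is determined only up to a null set,
we follow Bass and Burdzy in taking the supremum over a countable deterministic
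family of curves. Write $\frac12\sS_\al=\{f/2:f\in\sS_\al\}$.

\begin{lemma}\label{density}
Let $\al\in(0,1]$. There is a countable family $F_\al\subset\sS_\al$ of
Lipschitz functions such that almost surely, for all $h\in\frac12\sS_\al$ and all
nonempty open intervals $J\subset[-\frac12,\frac12]$,
\[
|\{t\in[0,1]:W_t-h(t)\in J\}|\le|J|\sup_{f\in F_\al}L^f_1 .
\]
\end{lemma}

\begin{proof}
Each $h\in\frac12\sS_\al$ is the uniform limit of the Lipschitz functions
$t\mapsto n\int_0^{1/n}h((t+v)\wedge1)\,dv$, which also lie in $\frac12\sS_\al$.
By separability, $\frac12\sS_\al$ has a countable dense subset $G$ consisting of
Lipschitz functions. Let $F_\al$ consist of the functions $g+x$ with $g\in G$
and $x$ a rational in $[-\frac12,\frac12]$.

Almost surely, (i) and (ii) of Theorem \ref{finite} hold on $\sS_1(A)$ for every
positive integer $A$, and $L^f_1=\wt L^f_1$ for every $f\in F_\al$. For $g\in G$,
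Fubini's theorem and Fatou's lemma then give
\[
|\{t\in[0,1]:W_t-g(t)\in J\}|\le\lim_{\eps\to0}\int_JD^{g+x}_1(\eps)\,dx
=\int_J\wt L^{g+x}_1\,dx\le|J|\sup_{f\in F_\al}L^f_1 ,
\]
where the last step uses continuity in $x$. Let $g\to h$ uniformly. As $J$ is
open, Fatou's lemma finishes the proof.
\end{proof}

\begin{theorem}\label{infinite}
If $0<\al<\frac12$, then $\sup_{f\in F_\al}L^f_1=\infty$ almost surely.
\end{theorem}

\begin{proof}
Use Lemma \ref{holder} with $\gamma\in(\al,\frac12)$, and choose $\tau\in(0,1]$
with $K\tau^{\gamma-\al}\le\frac12$. Then $h(t)=W_{t\wedge\tau}$ belongs to
$\frac12\sS_\al$. Lemma \ref{density} with $J=(-\eta,\eta)$ gives
$\tau\le2\eta\sup_{f\in F_\al}L^f_1$. Let $\eta\to0$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\bigskip

As a supplement, we show that Lemma \ref{density} also decides the boundary
case. A curve in $\sS_{1/2}$ cannot follow the Brownian path, but it can
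resonate with the path at arbitrarily high frequencies.

\begin{theorem}\label{critical}
Almost surely, $\sup_{f\in F_{1/2}}L^f_1=\infty$.
\end{theorem}

\begin{proof}
The left side of the inequality
\begin{equation}\label{mean}
\frac1\delta\int_0^\delta\!\!\int_0^1|W_{t+v}-W_t|\,dt\,dv\le R\sqrt\delta
\end{equation}
has expectation at most $\sqrt\delta$. By Fatou's lemma, almost surely there are
a finite $R\ge1$ and a sequence $\delta\to0$ along which \eqref{mean} holds. Fix
a path with this property and that of Lemma \ref{density}, and suppose that the
supremum is finite. Choose $\tau\in(0,1]$ with $|W|\le\frac14$ on $[0,\tau]$,
and put $a=\tau/(32R)$.

Write $[g]=\sup_{s\ne t}|g(t)-g(s)|/|t-s|^{1/2}$. Let $U$ be the set of Lipschitz
functions $g$ on $[0,1]$ with $\|g\|<\frac18$ and $[g]<\frac12$, and let
$\overline U\subset\frac12\sS_{1/2}$ be its closure in the supremum norm. For
$h\in\overline U$, Lemma \ref{density} shows that the occupation measure of
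$W-h$ on $[0,\tau]$ has a density. By the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
\Phi_h(\lambda)=\int_0^\tau\cos\bigl(\lambda(W_t-h(t))\bigr)\,dt\longrightarrow0
\qquad\text{as }\lambda\to\infty .
\end{equation}
The sets
$O_N=\{h\in\overline U:\Phi_h(\lambda)>a\tau/8\text{ for some }\lambda>N\}$,
$N=1,2,\dots$, are open in $\overline U$. We will show that each is dense. By
Baire's theorem they then have a common point, which contradicts \eqref{RL}.

Let $g\in U$ have Lipschitz constant at most $A$, where $A\ge1$, and put
$Y_t=W_t-g(t\wedge1)$. For $\delta$ in our sequence define
\[
\lambda=\frac{8a}{\sqrt\delta},\qquad
u(t)=\frac1\delta\int_0^\delta\sin(\lambda Y_{t+v})\,dv,\qquad
g_\delta=g+\frac{\sqrt\delta}8\,u .
\]
Since $|u|\le1$ and $|u'|\le2/\delta$, we have $[u]\le2/\sqrt\delta$. The ratio
$|g_\delta(t)-g_\delta(s)|/|t-s|^{1/2}$ is therefore at most $\frac18+\frac14$
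when $|t-s|^{1/2}\le1/(8A)$, and at most $[g]+2A\sqrt\delta$ otherwise. Thus
$g_\delta\to g$ uniformly, and $g_\delta\in U$ for small $\delta$.

By \eqref{mean},
\[
\int_0^\tau|u(t)-\sin(\lambda Y_t)|\,dt\le\lambda(R\sqrt\delta+A\delta)=\frac\tau4+o(1).
\]
By \eqref{RL},
$\int_0^\tau\sin^2(\lambda Y_t)\,dt=\frac12(\tau-\Phi_g(2\lambda))=\frac\tau2+o(1)$.
Now $\lambda(W-g_\delta)=\lambda Y-au$ and
$\cos(x-y)\ge\cos x+y\sin x-y^2/2$. Hence
\[
\Phi_{g_\delta}(\lambda)\ge\Phi_g(\lambda)+a\int_0^\tau u(t)\sin(\lambda Y_t)\,dt-\frac{a^2\tau}2
\ge a\tau\Bigl(\frac14-\frac a2\Bigr)-o(1).
\]
As $a\le\frac1{32}$, it follows that $g_\delta\in O_N$ for small $\delta$. So
$O_N$ is dense in $\overline U$.
\end{proof}

\section*{References}

\begin{enumerate}
\item O. Angel, R. Balka, A. M\'ath\'e and Y. Peres (2018). Restrictions of
H\"older continuous functions. \emph{Trans. Amer. Math. Soc.} \textbf{370},
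4223--4247.

\item R.F. Bass and K. Burdzy (2001). The supremum of Brownian local times on
H\"older curves. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{37},
627--642. (Statement numbers are those of arXiv:math/0002012.)

\item R.F. Bass and K. Burdzy (2002). Erratum to ``The supremum of Brownian
local times on H\"older curves''. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} \textbf{38}, 799--800.

\item R.F. Bass and K. Burdzy (2023). The supremum of Brownian local times on
H\"older curves, II. arXiv:2307.13001.

\item S.M. Berman (1969). Local times and sample function properties of
stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} \textbf{137},
277--299.

\item R. Catellier and M. Gubinelli (2016). Averaging along irregular curves and
regularisation of ODEs. \emph{Stochastic Process. Appl.} \textbf{126},
2323--2366.

\item D. Revuz and M. Yor (1994). \emph{Continuous Martingales and Brownian
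Motion}, 2nd ed. Springer-Verlag, Berlin.

\item H.F. Trotter (1958). A property of Brownian motion paths. \emph{Illinois
J. Math.} \textbf{2}, 425--433.
\end{enumerate}

\end{document}
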